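\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\aaa{\mathfrak a}
\def\bb{\mathfrak b}
\def\mm{\mathfrak m}

\begin{document}

\title{Monomial ideals whose pretty clean powers form any given NP set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sets of exponents for which the powers of a monomial ideal are pretty clean are precisely the sets in unary NP.
\end{abstract}

\maketitle

\section*{}
The powers of a monomial ideal $I$ in a polynomial ring $S$ are known to settle down in many respects. By Brodmann \cite{Br1}, \cite{Br2}, the associated primes and the depth of $S/I^k$ do not depend on $k$ once $k$ is large. For small $k$ the depth can be erratic, see \cite{HH}, \cite{BHH} and \cite{HNTT}. Brodmann's method does not apply to properties which are defined by decomposing the set of monomials outside $I^k$. For one such invariant, the Stanley depth, stability was conjectured by Herzog \cite{H}. In this paper we settle the corresponding problem for prime filtrations.

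Let $I=I_0\subset I_1\subset\cdots\subset I_r=S$ be monomial ideals such that $I_j/I_{j-1}\cong S/P_j$ with $P_j$ a prime ideal. Following Herzog and Popescu \cite{HP}, this filtration is called pretty clean if there are no $i<j$ with $P_i\subsetneq P_j$, and $S/I$ is called pretty clean if such a filtration exists. This is the algebraic form of non-pure shellability: by Dress \cite{D} and Soleyman Jahan \cite{SJ}, the ring $S/I$ is pretty clean if and only if the simplicial complex defined by the polarization of $I$ is shellable. Pretty clean rings are sequentially Cohen--Macaulay \cite[Theorem 4.1]{HP}.

The results on powers known to us describe cases in which all powers behave alike. They are all pretty clean in at most three variables \cite{SJ}. For the Stanley--Reisner ideal of a pure complex they are all clean if and only if the ideal is a complete intersection \cite{BS}. One may therefore ask whether pretty cleanness of $S/I^k$ is always independent of $k$ for large $k$, and more generally for which sets of exponents it can hold. We have not seen this treated in the literature. Our theorem shows that the only restriction is a computational one. For instance, there is a monomial ideal whose $k$th power is pretty clean exactly when $k$ is prime, and there is one whose powers are all sequentially Cohen--Macaulay while none is pretty clean. The sets which occur are the spectra of first-order sentences \cite{JS}.

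Three known techniques enter the proof. Boolean formulas were encoded by shellings of single complexes in \cite{GPPTW}, and by relative shellings in \cite{SW}. Computations were folded into cubes in \cite{JS} and \cite{JV}. Two auxiliary variables were used to place a prescribed module inside $S/I^k$ in \cite{BHH} and \cite{HNTT}. The new point is that one fixed ideal has to carry a formula which grows with $k$. For this we need a way to pass on the constraints of a shelling from one multidegree to another.

The following theorem gives the complete answer.

\begin{Theorem}
Let $K$ be a field and $L$ a set of positive integers. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] There is a monomial ideal $I$ in a polynomial ring $S$ over $K$ such that $S/I^k$ is pretty clean if and only if $k\in L$.
\item[(b)] There is an ideal as in {\rm (a)} for which, in addition, $S/I^k$ is sequentially Cohen--Macaulay for all $k$.
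\item[(c)] $L$ belongs to NP when the integers are written in unary.
\end{enumerate}
In particular, pretty cleanness of $S/I^k$ need not be eventually periodic in $k$. Moreover, no algorithm decides from $I$ whether $S/I^k$ is pretty clean for all $k$, for all large $k$, or for some $k$.
\end{Theorem}

\begin{proof}
Clearly (b) implies (a). Assume (a). A minimal prime of the polarization of $I^k$ contains at most one of the variables which replace a given variable of $S$. Hence the associated complex has polynomially many facets, and they can be listed in time polynomial in $k$. By the criterion of \cite{D} and \cite{SJ} quoted above, a shelling order is a certificate for $k\in L$. This gives (c). In the rest of the proof we assume (c) and construct an ideal as in (b).

\medskip
We begin by restating pretty cleanness. If $u$ is a monomial and $Z$ a set of variables, we write $uK[Z]$ for the set of products of $u$ with monomials in $Z$, and call it a \emph{space} of dimension $|Z|$. A \emph{shelling} of a set $C$ of monomials is a partition of $C$ into spaces $O_1,\ldots,O_r$ of non-increasing dimension, such that every element of $C$ which divides an element of $O_j$ lies in $O_1\cup\cdots\cup O_j$.

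Let $C(J)$ be the set of monomials outside a monomial ideal $J$. Then $S/J$ is pretty clean if and only if $C(J)$ has a shelling (compare the rearrangement lemma in \cite{BW}). Indeed, prime filtrations, read backwards, are exactly such partitions without the condition on dimensions. Thus a shelling gives a pretty clean filtration. Conversely, let $O=uK[Z]$ directly precede $O'=u'K[Z']$ in the partition of a pretty clean filtration, with $|Z|<|Z'|$. Since $Z\not\subset Z'$, there are two variables $x,x'\in Z'\setminus Z$. If $u$ divided an element of $O'$, then $ux$ and $ux'$ would lie in $O'$. Then $u'$ would divide $u$, which is impossible. So we may interchange $O$ and $O'$, and repeating this we reach a shelling.

We shall often use the following remark.
\begin{equation}
\label{dim}
\begin{gathered}
\text{In a shelling of $C$, the space containing $\mu$ has dimension}\\
\max\{|Z|: \mu K[Z]\subset C\}.
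\end{gathered}
\end{equation}
For if $\mu K[Z]\subset C$, then some space of dimension $\geq |Z|$ contains a multiple of $\mu$, and the space of $\mu$ comes no later.

\medskip
Next we describe $L$ by local rules. For $\alpha\in\ZZ^{d+1}$ let $|\alpha|=\alpha_0+\cdots+\alpha_d$, and put $\Sigma_k=\{\alpha\in\NN^{d+1}:|\alpha|=k\}$. A \emph{system} consists of finitely many symbols $X$, some of which carry an index $i\in\{0,\ldots,d\}$, and finitely many clauses. A clause is a nonempty finite list of triples $(X,\epsilon,\delta)$ with $\epsilon\in\{0,1\}$, $\delta\in\ZZ^{d+1}$ and $|\delta|=0$. We call $X$ \emph{pinned} at $\alpha$ if $X$ has index $i$ and $\alpha_i=0$. A \emph{solution} on $\Sigma_k$ is a choice of values $X(\alpha)\in\{0,1\}$, $\alpha\in\Sigma_k$, with two properties:
\begin{itemize}
\item $X(\alpha)=0$ whenever $X$ is pinned at $\alpha$;
\item for every clause and every $\alpha\in\Sigma_k$ such that all the points $\alpha+\delta$ of the clause lie in $\Sigma_k$, one of its triples satisfies $X(\alpha+\delta)=\epsilon$.
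\end{itemize}

We claim that for suitable $d$ there is a system which has a solution on $\Sigma_k$ if and only if $k\in L$.

Take a symbol $X_*$ which a clause forces to be $0$ everywhere, and a symbol $X_i$ of index $i$. Let $e_0,\ldots,e_d$ be the unit vectors and $j\neq i$. The clause ``$X_i(\alpha)=1$ or $X_*(\alpha-e_i+e_j)=1$'' forces that $X_i(\alpha)=1$ exactly when $\alpha_i\geq 1$. Passing this information on to neighbours, we can record whether $\alpha_i\geq s$ for any fixed $s$. Hence a system can express any rule for labelling $\Sigma_k$ by a finite alphabet which refers only to the points within bounded distance, and to which of these exist.

Use $\alpha_1,\ldots,\alpha_d$ as coordinates and write $k=ds+r$ with $0\leq r<d$. By such rules we mark the diagonal $\alpha_1=\cdots=\alpha_d$, starting from the origin. Its only point with $\alpha_0<d$ is $(s,\ldots,s)$, and there $\alpha_0=r$. Starting from this point we mark the cube $[0,s]^d$ and copy $r$ to all points. If $s=0$, a finite table decides whether $k=r$ is allowed.

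For $s\geq1$ consider a nondeterministic Turing machine which is given $s+1$ in unary and $r$, computes $k$, and tests whether $k\in L$. Its running time is bounded by a polynomial in $d(s+1)$ which does not depend on $d$. Hence for $d=2h$ with $h$ large it is less than $(s+1)^h$ for all $s\geq 1$. Order $[0,s]^h$ as a snake, that is, by the reflected Gray code. Consecutive points are adjacent, and the direction of a step depends only on the parities of the coordinates and on which of them equal $0$ or $s$. Use one copy of the snake for the tape and one for time. The input occupies the first line of the tape. The condition that the cube carries an accepting computation is then a local rule. This proves the claim. We fix such a system, and may assume that every symbol occurs in a clause.

\medskip
Now we turn the system into a set of monomials. We use variables $u_0,v_0,\ldots,u_d,v_d$ and finitely many further variables, called \emph{vertices}, which are introduced below. Let $R_0$ be the polynomial ring in all these variables, and put
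\[
f_i=u_iv_i,\qquad Y=(f_0,\ldots,f_d),\qquad m_\alpha=(f_0\cdots f_d)^\rho f^\alpha ,
\]
where $\rho$ is a large integer. For the moment we allow negative exponents, and we say that $\mu$ divides $\mu'$ if $\mu'/\mu$ has no negative exponent. The sets
\[
(m;x,y)=m\,x^{\ZZ}y^{\ZZ}\qquad\text{and}\qquad (m;x,y,z)=m\,x^{\ZZ}y^{\ZZ}z^{\ZZ}
\]
are called a \emph{side} and a \emph{triangle} with base $m$. Some sides will be \emph{marked}, and the \emph{mark} of $(m;x,y)$ is $mxy$.

Fix $k$. The following objects are placed at every $\alpha\in\ZZ^{d+1}$ with $|\alpha|=k$. The same vertices are used for all $\alpha$ and $k$, so the objects at different points are translates of each other by monomials $f^\delta$.

\medskip
(i) For each clause $\kappa$ we take a marked side $o_\kappa(\alpha)$ with base $m_\alpha$ on two new vertices.

\smallskip
(ii) For each symbol $X$ we take a graph $\Lambda_X$ on new vertices. It consists of two $3$-cycles $t_0t_0't_0''$ and $t_1t_1't_1''$ and a path from $t_0$ to $t_1$. The path has one edge for each occurrence of $X$ in a clause. With one more new vertex $c$ we form the \emph{choice triangles} $(m_\alpha;c,x,y)$, where $xy$ is an edge of $\Lambda_X$. The sides $e_{X,\epsilon}(\alpha)=(m_\alpha;t_\epsilon',t_\epsilon'')$ are marked, and so are the sides $(m_\alpha;x,y)$ with $xy$ on the path. We also declare $m_\alpha c$ to be a mark.

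\smallskip
(iii) For each triple $(X,\epsilon,\delta)$ of a clause $\kappa$ we take two \emph{wires}. One leads from $e_{X,\epsilon}(\alpha+\delta)$ to $o_\kappa(\alpha)$. The other leads from $o_\kappa(\alpha)$ to the side at $\alpha+\delta$ given by the edge of the path which belongs to this occurrence of $X$.

\medskip
Wires are made of strips. The \emph{strip} with base $m$ along variables $s_1,s_2,\ldots$ consists of the triangles $(m;s_j,s_{j+1},s_{j+2})$. Such a triangle has the \emph{entrance} $(m;s_j,s_{j+1})$ and the \emph{exit} $(m;s_{j+1},s_{j+2})$, and both are marked. In what follows each $*$ stands for a new vertex.

A wire with source $(m;x,x')$ and target $(m';y,y')$ has three strips and one further triangle $(m;p_1,p_2,p_3)$ on new vertices, its \emph{valve}. The first two strips have base $m$ and run along
\[
x,x',*,*,p_1,p_3\qquad\text{and}\qquad x,x',*,*,p_2,p_3 .
\]
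Their last exits are the two entrances of the valve, and the exit of the valve is $(m;p_1,p_2)$. Write $m'/m$ as a nonempty product of quotients $w_l/z_l$, each of the form $u_i/u_j$ or $v_i/v_j$ with $i\neq j$. The third strip runs along
\[
p_1,p_2,\ *^6,\ z_1,\ *^6,\ z_2,\ \ldots,\ *^6,\ y,y',
\]
where $*^6$ is a block of six new vertices. It starts with base $m$, and at each $z_l$ its base is changed by the following \emph{switch}.

Let $z=z_l$ and $w=w_l$, let $p,q$ be the two vertices after $z$, and let $m$ now denote the current base. We follow the strip up to the triangle $T^\circ=(m;z,p,q)$. Then we insert two triangles:
\[
\begin{array}{lll}
(m;z,p,w) & \text{with entrance } (m;z,p) & \text{and exit } (m;p,w),\\[2pt]
T^*=(mw/z;z,p,q) & \text{with entrance } (mw;z,p) & \text{and exit } (mw/z;p,q).
\end{array}
\]
Both exits are marked in the usual way. The entrance of $T^*$ is contained in $(m;z,p,w)$, and as its mark we take $mpw$. From the exit of $T^*$ the strip continues with base $mw/z$. Thus it ends with base $m'$.

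The \emph{marks of} a triangle of a wire are those of its entrances and its exit. The marks of a choice triangle $(m_\alpha;c,x,y)$ are $m_\alpha c$ and, if $(m_\alpha;x,y)$ is marked, $m_\alpha xy$. We observe:

\medskip
\noindent
$(\sharp)$ A mark which divides an element of a triangle $T$ is a mark of $T$. The only exception is that for $T=T^*$ it may be a mark of $T^\circ$.

\medskip
Indeed, let $\gamma$ be such a mark. It involves one or two vertices, and these are variables of $T$. By construction, $\gamma=\gamma'f^\delta$ with $|\delta|=0$, where $\gamma'$ is a mark of $T$ or comes from a switch next to $T$ in the same wire. At most one switch is involved. Hence either all $u_i$ or all $v_i$ have the same exponents in $\gamma'$ as in every element of $T$. So $\delta$ has no positive entry, and $\delta=0$.

It remains to look at the marks $mbz$, $mzp$, $mpw$, $mpq$ and $mpqw/z$ of a switch, where $b$ is the vertex before $z$. The exponent of $z$ in $mbz$ is too large for the triangles before $z$. The exponent of $w$ in $mpw$ and $mpqw/z$ is too large for $(m;b,z,p)$ and $T^\circ$. The exponent of $z$ in $mzp$, $mpw$ and $mpq$ is too large for the triangles after $T^*$. This proves $(\sharp)$.

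\medskip
Let $\widehat C_k$ be the set of multiples of marks which lie in some triangle. Suppose that $\mu\mid\mu'\mid\mu''$, where $\mu\in\widehat C_k$ and $\mu''$ lies in a triangle $T$. By $(\sharp)$, either $\mu'\in T$, or $T=T^*$ and $\mu'\in T^\circ$. In particular $\mu'\in\widehat C_k$.

The marks in (i) and (ii) belong to the point at which they are placed. We let the other marks of a wire belong to the point of its source. Let $A_k$ be generated by the marks which belong to points of $\Sigma_k$, with one change. If $X$ is pinned at $\alpha$, then $m_\alpha c$ is replaced by the monomials $m_\alpha cx$, where $x\neq t_0$ is a vertex of $\Lambda_X$. Since $\rho$ is large, the generators have the form $\gamma f^\alpha$ with $\alpha\in\Sigma_k$, where $\gamma$ runs through a fixed finite set of monomials of $R_0$. So $A_k$ is an ideal of $R_0$ contained in $Y^k$, and $A_k=A_1Y^{k-1}$.

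Put $C_k=A_k\cap\widehat C_k$. By the property of $\widehat C_k$ just noted, the monomials of $A_k$ outside $C_k$ span an ideal $B_k$. Multiplication by $f_i$ maps $\widehat C_k$ bijectively onto $\widehat C_{k+1}$. Therefore
\begin{equation}
\label{AB}
A_k=A_1Y^{k-1}\qquad\text{and}\qquad B_k=B_1Y^{k-1}.
\end{equation}

By $(\sharp)$, the triangles which meet $C_k$ are the choice triangles at points of $\Sigma_k$, all triangles of the wires with source in $\Sigma_k$, and the last triangles of the wires with target in $\Sigma_k$. From now on we consider only these finitely many triangles. Together with an element of $C_k\cap T$, all its multiples in $T$ belong to $C_k$.

\medskip
\noindent
Claim $(*)$: $C_k$ has a shelling if and only if $k\in L$.

\medskip
Given an order of the triangles, let $O_T$ be the set of elements of $C_k\cap T$ which lie in no earlier triangle. Suppose that each $O_T$ is a space of dimension $3$ and that each $T^*$ comes after its $T^\circ$. Then the $O_T$ form a shelling, by $(\sharp)$.

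Conversely, the spaces of any shelling of $C_k$ are the sets $O_T$ for some order of the triangles. In fact, by (\ref{dim}) the spaces have dimension $3$. Hence each of them lies in a triangle, and each triangle $T$ contains exactly one of them. Every element of $C_k\cap T$ divides an element of this space, so the space equals $O_T$.

\medskip
First let $k\in L$, and take a solution on $\Sigma_k$. To \emph{run} a wire means to list those of its triangles which meet $C_k$, in the order in which they were defined. We do this only when the source lies in a triangle already listed, or lies outside $\Sigma_k$. Then by $(\sharp)$ each $O_T$ consists of the multiples in $T$ of the mark of its exit. The one exception is the last triangle $(m';x,y,y')$, when the target has been covered before or lies outside $\Sigma_k$. In that case $O_T=m'xyy'K[x,y,y']$. We proceed in five rounds.

\smallskip
1. For all $X$ and $\alpha\in\Sigma_k$, with $\epsilon=X(\alpha)$, list the choice triangles of the edges $t_\epsilon t_\epsilon'$, $t_\epsilon t_\epsilon''$, $t_\epsilon't_\epsilon''$. Their spaces are generated by $m_\alpha c$, $m_\alpha ct_\epsilon''$ and $m_\alpha t_\epsilon't_\epsilon''$. If $X$ is pinned at $\alpha$, then $\epsilon=0$ and the first generator is $m_\alpha ct_0'$.

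2. Run the wires which leave the sides $e_{X,X(\alpha)}(\alpha)$, and those with source outside $\Sigma_k$. Since we have a solution, this covers all $o_\kappa(\alpha)$ with $\alpha\in\Sigma_k$.

3. Run the wires which leave these $o_\kappa(\alpha)$. Now all sides given by the paths are covered.

4. For all $X$ and $\alpha$, list the choice triangles along the path, starting at $t_\epsilon$, and then those of the other cycle as in the first round. An edge which reaches a new vertex $y$ gives the space generated by $m_\alpha cy$. The last edge gives the space generated by $m_\alpha t_{1-\epsilon}'t_{1-\epsilon}''$.

5. Run the remaining wires.

\smallskip
\noindent
This is a shelling of $C_k$.

\medskip
Now suppose that $C_k$ has a shelling. We need the following.

\medskip
\noindent
$(\sharp\sharp)$ Let $P,P'\subset T$ be sides on different pairs of variables. If both meet $C_k$ and neither is contained in an earlier triangle, then the line $P\cap P'$ meets $O_T$.

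\medskip
Indeed, $P\cap C_k$ contains a space of dimension $2$, and the earlier triangles meet $P$ at most in lines. So $O_T$ meets $P$, and likewise $P'$. Since $O_T$ is a space of dimension $3$ in $T$, it meets $P\cap P'$.

Fix $X$ and $\alpha\in\Sigma_k$. The order of the choice triangles orders the edges of $\Lambda_X$. Every initial segment of this order is a connected subgraph, and in the pinned case it contains $t_0$. To see this, suppose that an edge $xy$ is disjoint from the earlier edges, and in the pinned case also from $t_0$. We apply $(\sharp\sharp)$ to $(m_\alpha;c,x)$ and $(m_\alpha;c,y)$, and find that $O_T$ meets $m_\alpha c^{\ZZ}$. In the pinned case this line does not meet $C_k$. Otherwise it lies in all these choice triangles, so $xy$ is the first edge.

Put $X(\alpha)=0$ if $X$ is pinned at $\alpha$. Otherwise put $X(\alpha)=\epsilon$, where $t_\epsilon t_\epsilon't_\epsilon''$ is the first of the two cycles to receive an edge. We show that this is a solution.

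Assume that a clause $\kappa$ fails at $\alpha$. Then all its points $\alpha+\delta$ lie in $\Sigma_k$. Call the following sides \emph{false}:
\begin{itemize}
\item the sides $e_{X,\epsilon}(\alpha+\delta)$ for the triples of $\kappa$, and all entrances and exits in the first two strips of the wires leaving them;
\item all entrances and exits of the wires which end in $o_\kappa(\alpha)$ or leave it.
\end{itemize}
All false sides meet $C_k$. If a triangle of a wire contains a false side, then two of its entrances and its exit are false. For a valve these are the two entrances, and for any other triangle the entrance and the exit. By $(\sharp)$, the line in which these two sides meet contains no multiple of a mark.

Let $T$ be the first triangle which contains a false side. By $(\sharp\sharp)$, $T$ does not belong to a wire. So $T$ is a choice triangle of $X$ at $\beta=\alpha+\delta$ for a triple $(X,\epsilon,\delta)$ of $\kappa$. The path of $\Lambda_X$ has an edge whose side at $\beta$ is false. We distinguish two cases.

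\smallskip
(A) $T$ contains the false side $e_{X,\epsilon}(\beta)$. Since $X(\beta)=1-\epsilon$, the initial segment ending with $T$ meets both cycles. It is connected, so it contains the whole path. Hence a false side lies in an earlier triangle, a contradiction.

\smallskip
(B) $T$ contains a false side $(m_\beta;x,y)$ with $xy$ on the path. This edge is a bridge of $\Lambda_X$. Hence one of its ends, say $y$, lies on no earlier edge, and in the pinned case we can choose $y\neq t_0$. By $(\sharp\sharp)$, applied to $(m_\beta;x,y)$ and $(m_\beta;c,y)$, the line $m_\beta y^{\ZZ}$ meets $C_k$. This is a contradiction, since the line contains no multiple of a mark.

\smallskip
Thus we have a solution, and $k\in L$. The proof of $(*)$ is complete.

\medskip
\noindent
Claim $(**)$: $M=A_k/B_k$ is Cohen--Macaulay of dimension $3$ for all $k$.

\medskip
Let $j\in\{1,2\}$. In each wire leading to a side $o_\kappa(\alpha)$, take the marked side on the two middle vertices of the $j$th block $*^6$. Remove from $C_k$ the elements of all these sides. By $(\sharp)$ the remaining monomials span a submodule $M_j$ of $M$. The quotient $M/M_j$ is a direct sum of modules $mxyK[x,y]$, one for each removed side $(m;x,y)$ which meets $C_k$.

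The remaining monomials have a shelling for every $k$. Indeed, the part of a wire after the removed side can be run at any time, so all $o_\kappa(\alpha)$ can be covered in the second round. The triangle before the removed side behaves like the last triangle of a wire with target outside $\Sigma_k$. Hence the five rounds can be carried out with all $X(\alpha)=0$, and $M_j$ is Cohen--Macaulay of dimension $3$.

It follows that $H^i_\mm(M)=0$ for $i<2$, and that $H^2_\mm(M)$ embeds into $H^2_\mm(M/M_j)$, where $\mm$ is the graded maximal ideal of $R_0$. In a multidegree where $H^2_\mm(M/M_j)$ is nonzero, the exponents of the $u_i$ and $v_i$ are those of the base of a removed side. For $j=1$ the exponents of $u_i$ and $v_i$ therefore agree for all $i$. For $j=2$ they do not, because of the first switch. Hence $H^2_\mm(M)=0$, which proves $(**)$.

\medskip
In the next step we make $C_k$ the part of smallest dimension in the complement of an ideal $EY^{k-1}$. Let $n$ be the number of variables of $R_0$. Choose $N>\rho(d+1)$ which also bounds all exponents of the monomials $\gamma$ in the generators $\gamma f^\alpha$ of $A_k$. On each triangle either the $u_i$ or the $v_i$ have constant exponents, with sum $k+\rho(d+1)$. So $C_k$ does not meet $Y^{k+N}$.

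Let $\bb_g$ be generated by the products of the $N$th powers of $g$ distinct variables of $R_0$. Order the ideals $Y^j\bb_g+Y^{j+1}$, where $0\leq j<N$ and $0\leq g\leq n$, lexicographically by $(j,g)$, and append $Y^N$. This gives a chain
\[
R_0=\aaa_0\supset\aaa_1\supset\cdots\supset\aaa_\ell=Y^N .
\]
Let $D_l$ be the set of monomials in $Y^k\aaa_{l-1}$ which are not in $Y^k\aaa_l+A_k$, and let $\aaa_{l-1}$ correspond to $(j,g)$. We show that $D_l$ has a shelling by spaces of dimension $g$.

Every monomial of $R_0$ is uniquely of the form $f^\beta\nu$ with $\nu\notin Y$. The set $D_l$ consists of those outside $A_k$ for which $|\beta|=k+j$ and exactly $g$ variables have exponent $\geq N$ in $\nu$. Let $Z$ be the set of these variables, and let $\nu_0$ be obtained from $\nu$ by lowering their exponents to $N$. If $\gamma f^\alpha$ divides $f^\beta\nu$, then it divides $f^\beta\nu_0$. For if $u_i\in Z$, then $v_i$ does not divide $\nu$, so that $\alpha_i\leq\beta_i$, and similarly for $v_i\in Z$. Hence $D_l$ is a disjoint union of spaces $f^\beta\nu_0K[Z]$. Two elements of $D_l$, one dividing the other, have the same $\beta$ and $Z$. So these spaces, ordered by the degrees of their generators, form a shelling. Note that $g\leq n-d-1$ if $D_l\neq\emptyset$.

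Adjoin to $R_0$ disjoint sets $W_1,\ldots,W_\ell$ of $n+1$ new variables each. In the resulting polynomial ring $R$ let
\[
E=B_1+Y^{N+1}+\sum_{l=1}^{\ell}(W_l)(Y\aaa_l+A_1).
\]
Then $E\subset Y$. By (\ref{AB}), the set $C(EY^{k-1})$ is the disjoint union of
\[
C(Y^k),\qquad D_l\cdot K[W_l\cup\cdots\cup W_\ell]\quad(l=1,\ldots,\ell),\qquad\text{and}\qquad C_k,
\]
where $C(Y^k)$ is taken in $R$.

For every $k\geq1$ the set $C(Y^k)$ has a shelling by spaces of dimension $\dim R-d-1$. Namely, for $|\beta|<k$ and $F\subset\{0,\ldots,d\}$ take the space generated by $f^\beta\prod_{i\in F}v_i$ in all variables except the $u_i$ with $i\in F$ and the $v_i$ with $i\notin F$. Order these spaces by $|\beta|$ and then by $|F|$.

The spaces coming from $D_l$ have dimension $g+(n+1)(\ell-l+1)$. This number decreases with $l$ and lies between $4$ and $\dim R-d-1$. Hence
\[
C'_k=C(EY^{k-1})\setminus C_k
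\]
has a shelling by spaces of dimension $\geq4$.

\medskip
Finally we set $S=R[a,b]$ and
\[
I=(a^2,b^2)Y+abE+(a,b)^3 .
\]
Let $\mu$ be a monomial of $R$. Since $E\subset Y$ and $(a,b)^3(a^2,b^2)=(a,b)^5$, one has $a^ib^j\mu\in I^k$ if and only if $\mu\in J_{ij}$, where
\[
J_{ij}=\begin{cases}
0, & \text{if $i+j<2k$;}\\
Y^k, & \text{if $i+j=2k$ and $i$ is even;}\\
EY^{k-1}, & \text{if $i+j=2k$ and $i$ is odd;}\\
Y^{k-h}, & \text{if $i+j=2k+h$ with $1\leq h<k$;}\\
R, & \text{if $i+j\geq 3k$.}
\end{cases}
\]
Let $U$ be the union of the $k$ sets $a^ib^jC_k$ with $i+j=2k$ and $i$ odd. It spans a submodule of $S/I^k$ which is annihilated by $a$, $b$ and all $W_l$, and which is a direct sum of $k$ copies of $M$.

The complement $C(I^k)\setminus U$ is the union of sets $a^ib^jC_{ij}$, where $C_{ij}=C'_k$ in the third case and $C_{ij}=C(J_{ij})$ otherwise. The sets $C_{ij}$ decrease as $i+j$ grows, and each has a shelling by spaces of dimension $\geq4$. Order all these spaces by decreasing dimension, then by increasing $i+j$, and then as in their own shellings.

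This is a shelling of $C(I^k)\setminus U$. Indeed, let $a^{i'}b^{j'}\mu'$ divide an element of one of these spaces $a^ib^juK[Z]$, with $i'+j'<i+j$. Then $\mu'K[Z]\subset C_{i'j'}$. By (\ref{dim}) the space containing $a^{i'}b^{j'}\mu'$ has dimension $\geq|Z|$, and so it comes earlier.

Together with $(**)$, this gives a filtration of $S/I^k$ whose factors are Cohen--Macaulay of increasing dimension. Thus $S/I^k$ is sequentially Cohen--Macaulay for all $k$.

By (\ref{dim}), in any shelling of $C(I^k)$ the spaces of dimension $3$ cover exactly $U$, and they restrict to a shelling of each copy of $C_k$. Conversely, shellings of these copies can be appended to the shelling of $C(I^k)\setminus U$. Hence $S/I^k$ is pretty clean if and only if $C_k$ has a shelling. By $(*)$ this is the case if and only if $k\in L$, and (b) is proved.

\medskip
It remains to justify the last two assertions. The set of primes satisfies (c) and is not eventually periodic. Furthermore, $I$ can be computed from a machine for $L$ and a polynomial bound for its running time. For this note that $C_1$ is a finite union of explicitly given spaces, so the generators of $B_1$ can be computed.

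Given a Turing machine, let $L$ be the set of those $k$ for which it has not halted after $k$ steps on the empty input. Then $L$ contains all $k$, or equivalently all large $k$, if and only if the machine never halts. The complement of $L$ is nonempty if and only if it halts. Both sets satisfy (c). Hence each of the three algorithms would solve the halting problem.
\end{proof}

\end{document}
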